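\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\lid}{\chi_{\mathrm{lid}}}
\newcommand{\Out}{\mathrm{Out}}

\title{Locally identifying coloring of outerplanar graphs\\ and of graphs with bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper vertex-coloring is \emph{locally identifying} if adjacent vertices with different closed neighborhoods have different sets of colors on these neighborhoods. We prove that every outerplanar graph has such a coloring with 6 colors. This is best possible, improves the previous bound of 20, and answers a question of Esperet, Gravier, Montassier, Ochem and Parreau. It follows that 384 colors suffice for planar graphs, instead of 1280. We also prove that $O(k\log k)$ colors suffice for graphs of treewidth $k$, which is optimal up to the logarithmic factor.
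\end{abstract}

\section{Introduction}

This paper is about colorings in which adjacent vertices can be told apart by the colors around them. All graphs are finite and simple, and $N[v]$ denotes the closed neighborhood of a vertex $v$. Two vertices $u,v$ are \emph{twins} if $N[u]=N[v]$. A coloring $c$ \emph{separates} an edge $uv$ if $c(N[u])\ne c(N[v])$. A proper coloring that separates every edge whose ends are not twins is a \emph{locally identifying coloring}, or \emph{lid-coloring}. The least number of colors in a lid-coloring of $G$ is denoted by $\lid(G)$.

The notion is due to Esperet, Gravier, Montassier, Ochem and Parreau~\cite{EGMOP}. They proved that $k$-trees are $(2k+2)$-lid-colorable, and that the $k$-th power of the path on $2k+2$ vertices needs this many colors. Deleting edges can increase $\lid$, so the upper bound does not pass to subgraphs of $k$-trees. For outerplanar graphs, which are subgraphs of 2-trees, they obtained 20 colors by another method and asked whether 6 suffice.

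Foucaud, Honkala, Laihonen, Parreau and Perarnau~\cite{FHLPP} then gave a quadratic bound in terms of the maximum degree. Gon\c{c}alves, Parreau and Pinlou~\cite{GPP} showed that $\lid$ is bounded on every class of bounded expansion. Their inequality for minor-closed classes gives 1280 colors for planar graphs and, when iterated, $2^{O(k^2\log k)}$ colors for graphs of treewidth $k$. We know of no better published bounds for outerplanar graphs, planar graphs or graphs of given treewidth.

\medskip
In Section~\ref{sec:outer} we answer the question of~\cite{EGMOP}: every outerplanar graph is 6-lid-colorable (Theorem~\ref{th:outer}). We deduce that planar graphs are 384-lid-colorable.

\medskip
In Section~\ref{sec:tw} we turn to arbitrary subgraphs of $k$-trees and prove that $O(k\log k)$ colors suffice (Theorem~\ref{th:tw}). We conjecture that the exact value is $2k+2$, but we do not prove this. The two sections are independent.

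\section{Outerplanar and planar graphs}\label{sec:outer}

\begin{theorem}\label{th:outer}
Every outerplanar graph $G$ satisfies $\lid(G)\le 6$.
\end{theorem}

In the coloring of $k$-trees given in~\cite{EGMOP}, each vertex has a designated color that never appears in its neighborhood. We keep this idea, but the designated color is no longer a function of the color of the vertex. We cut the graph into pieces, which meet at vertices called \emph{terminals}, and we record what each piece needs from the rest of the graph. Throughout this section the colors are $1,\ldots,6$.

\paragraph{The pieces.}
A \emph{branch} is a connected outerplanar graph with at least two vertices and one terminal. A \emph{link} is a connected outerplane graph with two terminals $x,y$, neither of them a cut-vertex, such that $xy$ is an edge of the outer face. This edge is the \emph{base} of the link. A link is \emph{trivial} if it consists of its base only.

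A \emph{ring} of length $n\ge3$ is built on a cycle $v_0\ldots v_{n-1}$, with indices modulo $n$. For each $i$ it has a link $L_i$ with base $v_iv_{i+1}$, and possibly a branch with terminal $v_i$. These \emph{parts} meet only at their terminals.

A connected outerplane graph is a ring built on the boundary of any of its inner faces. Indeed, each component left by deleting this cycle is attached to one vertex or to two consecutive vertices of the cycle. The base $xy$ of a nontrivial link lies on exactly one inner face. The link is therefore a ring in which the part with base $xy$ is trivial and there is no branch at $x$ or $y$. We call the link \emph{triangular} if this ring has length 3, and \emph{long} otherwise. An \emph{ear} is a triangular link whose three links are trivial. It may have a branch at its third vertex.

\paragraph{Solutions.}
Each terminal $t$ of a piece is given a color $c(t)$ and a different \emph{reserved color} $m(t)$. It may also be \emph{promised} a color other than these two, which stands for the color of a neighbor outside the piece. When there are two terminals $x,y$, we require
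\[
a=c(x),\qquad a'=m(x),\qquad b=c(y),\qquad b'=m(y)
\]
to be distinct. The other two colors are called \emph{free} and are denoted by $f$ and $g$.

In a coloring of a piece, a vertex \emph{sees} the colors of its closed neighborhood in the piece, and its promised color if it has one. A non-terminal vertex \emph{misses} all the colors that it does not see, whereas a terminal \emph{misses} only its reserved color. An edge is \emph{settled} if one end sees a color that the other end misses, or if its ends are non-terminal twins.

A \emph{solution} is a proper coloring, extending the colors of the terminals, in which no terminal sees its reserved color and every edge is settled. In a \emph{weak solution}, the edge between the two terminals need not be settled.

We use three facts without further mention. Adding a promise preserves a solution. Permuting the colors turns a solution into a solution for the permuted data. Finally, suppose that pieces are glued at terminals with the same colors and reserved colors, and that each color promised to a terminal is seen by that vertex in the union. Then every former terminal still misses its reserved color, and settled edges remain settled.

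\medskip
A branch is \emph{good} if it has a solution for every promised color. By symmetry it is enough to check this for one choice of the color, reserved color and promised color of its terminal.

\begin{observation}\label{obs:supply}
Consider a good branch with terminal $x$, and distinct colors $\alpha,\gamma\notin\{c(x),m(x)\}$. If $x$ is promised $\alpha$, then there is a solution in which a neighbor of $x$ has color $\gamma$.
\end{observation}

\begin{proof}
Take any solution. If a neighbor of $x$ has a color $\delta\ne\alpha$, exchange $\delta$ and $\gamma$. Otherwise a neighbor of $x$ has color $\alpha$, so the promise is not needed, and we exchange $\alpha$ and $\gamma$.
\end{proof}

We then say that the branch \emph{supplies} $\gamma$. A link $L$ is \emph{good} if the following properties hold for both orderings $(x,y)$ of its terminals.
\begin{itemize}
\item[(A)] $L$ has at least one of the following two types.
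\begin{itemize}
\item[P:] There is a solution whenever $y$ is promised $a'$ and $x$ is promised one of $b',f,g$.
\item[F:] There is a solution whenever $y$ is promised a free color.
\end{itemize}
\item[(B)] Suppose that $L$ is nontrivial and both terminals are promised $g$. Then $L$ has a weak solution in which $x$ sees $f$. If $L$ is triangular, we can require that $y$ sees $f$ too. If $L$ is not an ear, it also has a solution under these promises.
\item[(C)] If $L$ is long, it has a solution without any promise.
\item[(D)] If $L$ is an ear, it has type P. Moreover, when $x$ is promised $g$ and $y$ is promised $a'$, it has a solution in which $x$ sees $f$.
\end{itemize}
A trivial link has type P, so it is good. We shall prove that all links and all branches are good.

\begin{lemma}\label{lem:tri}
A triangular link whose parts are good is good.
\end{lemma}

\begin{proof}
Let $L$ be such a link, with triangle $xyz$. Let $L_x$ and $L_y$ be its links with bases $xz$ and $yz$, and let $B$ be the branch at $z$, if there is one. Set $c(z)=f$ and $m(z)=g$, and take a solution of $B$ with promise $a$.

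The free colors of $L_x$ are $b,b'$, and both its terminals see $b$ in $L$. The free colors of $L_y$ are $a,a'$, and both its terminals see $a$ in $L$. So (B) gives the following.
\begin{itemize}
\item[$(*)$] The links $L_x$ and $L_y$ have weak solutions. If $L_x$ is nontrivial, we can make either chosen vertex among $x,z$ see $b'$ in $L_x$, and both of them if $L_x$ is triangular. The same holds for $L_y$, with the vertices $y,z$ and the color $a'$.
\end{itemize}
Only the three edges of the triangle remain to be settled.

If $x$ and $y$ are promised $g$, then $xz$ and $yz$ are settled, and both $x$ and $y$ see $f$. If $L$ is not an ear, we can also make $x$ see $b'$ or $y$ see $a'$, which settles $xy$. This proves (B).

Say that $L$ \emph{accepts} $(\alpha,\beta)$ if it has a solution when $x$ is promised $\alpha$ and $y$ is promised $\beta$. Since $f$ and $g$ are symmetric, type P for $(x,y)$ means accepting $(g,a')$ and $(b',a')$. Type P for $(y,x)$ means accepting $(b',g)$ and $(b',a')$. For each of these three pairs, the promises settle $xy$. In particular, all three pairs are accepted if $z$ sees both $a'$ and $b'$. We now prove (A) and (D).

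\medskip\noindent
{\bf Case 1.} \emph{Both $L_x$ and $L_y$ are nontrivial.} By $(*)$ we can make $z$ see $a'$ and $b'$.

\medskip\noindent
{\bf Case 2.} \emph{$L$ is an ear.} Two of the three colors $b,a',b'$ are both present on, or both absent from, the neighbors of $z$ in $B$. After permuting these three colors in $B$, the vertex $z$ sees both or neither of $a',b'$. If it sees neither, then it misses $a'$, $b'$ and $g$, so for each of the three pairs the promises settle $xz$ and $yz$. Since $x$ sees $c(z)=f$, this also proves (D).

\medskip\noindent
{\bf Case 3.} \emph{Exactly one of the two links, say $L_x$, is nontrivial.} Make $z$ see $b'$, which settles $yz$. We may assume that $z$ does not see $a'$. The edge $xz$ is settled when $x$ is promised $g$, so $L$ accepts $(g,a')$.

Now exchange the colors $g$ and $b'$ on $L_x\cup B$. This fixes $a,a',b,f$, so all the edges outside the triangle remain settled. The vertex $z$ now misses both $a'$ and $b'$, and $y$ still has only the colors $a,b,f$ in its closed neighborhood. Hence $L$ accepts $(b',a')$, and it has type P for $(x,y)$.

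It remains to consider the ordering $(y,x)$. If $L_x$ is triangular, use $(*)$ to make both $x$ and $z$ see $b'$. This settles $xy$ and $yz$, and promising $g$ to $x$ settles $xz$. So $L$ has type F for $(y,x)$. If $L_x$ is long, color it by (C), which settles $xz$. Then $L$ accepts $(b',g)$, so it has type P for $(y,x)$.
\end{proof}

The next lemma starts from a coloring of a cycle by blocks, like the one used in~\cite{EGMOP} for planar graphs of large girth. The length 7 is exceptional, as it is for the colorings of cycles in~\cite{FHLPP}.

\begin{lemma}\label{lem:ring}
Let $R$ be a ring of length $n\ge4$ whose parts are good. Take the ends of an edge $xy$ of its cycle as terminals, with no promise. Then $R$ has a solution. If the link with base $xy$ is trivial, then $R$ also has a weak solution in which $x$ sees a free color.
\end{lemma}

\begin{proof}
We may choose all the colors $c_i=c(v_i)$ and $m_i=m(v_i)$, provided that the four colors at $x$ and $y$ are distinct. We will always have $m_i\notin\{c_{i-1},c_i,c_{i+1}\}$, and the branch at $v_i$ is colored with promise $c_{i+1}$. For each link $L_i$, fix a type that it has for the ordering $(v_i,v_{i+1})$.

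Let $A_i$ be the set of colors other than $c_{i-1},c_i,c_{i+1},c_{i+2}$. Call $i$ \emph{regular} if these four colors are distinct, so that $|A_i|=2$. For regular $i$ we impose the rule
\begin{equation}\label{eq:rule}
m_i=c_{i+2}\ \text{ if $L_i$ has type P},\qquad
m_i\in A_i\setminus\{m_{i+1}\}\ \text{ if $L_i$ has type F}.
\end{equation}
Then $c_i,m_i,c_{i+1},m_{i+1}$ are distinct. In type P, the vertex $v_{i+1}$ sees $m_i$ and $v_i$ sees $c_{i-1}\notin\{c_i,m_i,c_{i+1}\}$. In type F, the vertex $v_{i+1}$ sees the free color $c_{i+2}$. In both cases $L_i$ has a solution whose promises are kept by the cycle.

\medskip\noindent
{\bf Case 1.} $n\ne7$. Then $n$ is a sum of terms from $\{4,5,6\}$. Color the cycle with consecutive blocks $1234$, $12345$ and $123456$, so that every index is regular.

If some link has type P, we satisfy~\eqref{eq:rule} by starting there and going backwards around the cycle. Otherwise~\eqref{eq:rule} asks for a proper coloring of a cycle from the lists $A_i$ of size two. Such a coloring exists unless $n$ is odd and all the lists are equal. But equal lists force $c_{i+4}=c_i$ for all $i$, and then 4 divides $n$. So $R$ has a solution.

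For the second statement, orient the cycle so that $(y,x)=(v_i,v_{i+1})$, and apply~\eqref{eq:rule} as if the trivial link $L_i$ had type F. Then $x$ sees the free color $c_{i+2}$, and every edge other than $xy$ is settled.

\medskip\noindent
{\bf Case 2.} $n=7$. Set $(c_0,\ldots,c_6)=(1,2,3,1,4,5,6)$. Every index except 1 is regular, and $A_1=\{4,5,6\}$. Choose $m_0$ to be $c_2$ or an element of $A_0$, according to the type of $L_0$. Then choose $m_6,m_5,\ldots,m_2$ by~\eqref{eq:rule}, and finally $m_1\in A_1\setminus\{m_0,m_2\}$. All the links except $L_1$ have solutions, and both terminals of $L_1$ see its free color 1.

We can decide which link of $R$ plays the role of $L_1$. Taking the link with base $xy$ proves the second statement. For the first statement there are three possibilities.

If some link is neither trivial nor an ear, take it as $L_1$. It has a solution by (B).

Suppose next that all the links are trivial or ears, and that there is an ear. Take this ear as $L_2$. All the links have type P, so we can set $m_i=c_{i+2}$ for $i\ne1$, and $m_1=6$. The free colors of $L_2$ are 2 and 6. The vertex $v_2$ sees 2 and $v_3$ sees $m_2=4$, so by (D) we can make $v_2$ see 6. This settles $v_1v_2$, and a weak solution of $L_1$ completes the coloring.

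Finally, suppose that all the links are trivial. Write the cycle as $xu_1u_2u_3u_4u_5y$ and use the following colors instead.
\[
\begin{array}{c|ccccccc}
 & x&u_1&u_2&u_3&u_4&u_5&y\\ \hline
c& a&f&g&b'&g&a'&b\\
m& a'&b&a&f&b&a&b'
\end{array}
\]
On every edge of the cycle except $u_3u_4$, one end sees the reserved color of the other. If there is a branch at $u_3$, let it supply $b=m(u_4)$. If there is none, then $u_3$ misses $a'$, which $u_4$ sees. So $u_3u_4$ is settled too.
\end{proof}

\begin{lemma}\label{lem:good}
All links and all branches are good.
\end{lemma}

\begin{proof}
We use induction on the number of edges, treating links before branches with the same number of edges. The parts of a nontrivial link have fewer edges than the link, so they are good. A triangular link is then good by Lemma~\ref{lem:tri}. For a long link, Lemma~\ref{lem:ring} gives (C) and, after exchanging $f$ and $g$ if necessary, the weak solution required in (B). The remaining properties follow from (C).

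Let $H$ be a branch with terminal $x$. If $x$ is a cut-vertex, then $H$ is the union of two smaller branches and we are done. Otherwise take an edge $xy$ of the outer face. Then $H$ consists of a link $L$ with base $xy$, and possibly a branch at $y$.

If there is a branch at $y$, promise $g$ to $x$. Let this branch, with promise $a$, supply $a'$ or $g$ according as $L$ has type P or F for $(x,y)$. This gives a solution. So assume that $H=L$. If $L$ is trivial or long, promising $b'$ to $x$ gives a solution.

We are left with a triangular link, in which $y$ is no longer a terminal. We use the notation of the proof of Lemma~\ref{lem:tri} and its statement $(*)$.

Suppose first that $L_x$ is nontrivial or that $B$ exists. By $(*)$ or Observation~\ref{obs:supply}, we can make $z$ see $b'$, which settles $yz$. Promise $g$ to $x$, which settles $xz$. If $L_y$ is nontrivial, make $y$ see $a'$. If it is trivial, then $y$ misses $g$. In both cases $xy$ is settled.

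Suppose now that $L_x$ is trivial and that there is no branch at $z$. If $L_y$ is trivial or an ear, then $y$ and $z$ are twins and we take a weak solution of $L_y$. Otherwise $L_y$ has a solution by (B). Only $xy$ and $xz$ remain. If $y$ sees $a'$, promise $g$ to $x$. If $z$ sees $a'$, promise $b'$ to $x$. If neither sees $a'$, let $x$ reserve $b'$ instead of $a'$, and promise it $a'$. This is allowed because the two neighbors of $x$ have colors $b$ and $f$. In each case both edges are settled.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:outer}]
We may assume that $G$ is connected and has at least three vertices. If $G$ has a cut-vertex $x$, then it is the union of two branches with terminal $x$. Set $c(x)=1$ and $m(x)=2$. By Lemma~\ref{lem:good} and Observation~\ref{obs:supply}, the first branch can be promised 3 and supply 4, while the second is promised 4 and supplies 3. Both promises are kept, so we obtain a lid-coloring.

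Suppose that $G$ is 2-connected. If it has an inner face of length at least four, then Lemmas~\ref{lem:ring} and~\ref{lem:good} give a solution without promises, which is a lid-coloring. Otherwise $G$ is a 2-tree, and it is 6-lid-colorable by the theorem of~\cite{EGMOP} on $k$-trees.
\end{proof}

The bound is sharp: the square of the path on six vertices is outerplanar and needs six colors~\cite{EGMOP}.

\medskip
Let $\mathcal C$ be a minor-closed class of graphs with no $K_n$ minor, where $n\ge3$. Let $\mathcal C^N$ be the class of graphs induced by the neighborhood of a vertex in a graph of $\mathcal C$. Gon\c{c}alves, Parreau and Pinlou~\cite{GPP} proved that
\[
\lid(\mathcal C)\le 4\,\lid(\mathcal C^N)\,\chi(\mathcal C)^{n-3},
\]
where each parameter is maximized over its class. For planar graphs we have $n=5$ and $\chi(\mathcal C)=4$, and the neighborhoods are outerplanar. Theorem~\ref{th:outer} therefore gives the following.

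\begin{corollary}
Every planar graph $G$ satisfies $\lid(G)\le 384$.
\end{corollary}

\section{Graphs with bounded treewidth}\label{sec:tw}

\begin{theorem}\label{th:tw}
If $G$ has treewidth at most $k$, where $k\ge1$, then
\[
\lid(G)\le 110\,(k+1)\,\lceil 600\ln(k+1)\rceil .
\]
\end{theorem}

We have not optimized the constants. The proof enlarges the bags of a tree decomposition by a logarithmic factor, and then colors them at random.

Put $s=k+1$, $r=\lceil600\ln s\rceil$, $w=11rs$ and $K=10w$. Take a tree decomposition $(T,(X_t))$ of $G$ with bags of size at most $s$, where $T$ is rooted and has maximum degree at most 3. Let $T_v$ be the subtree of the nodes whose bags contain $v$. The \emph{top} of a subtree is its node closest to the root.

Fix a linear order on $V(G)$. For a set $S$ of vertices, let $S^{(j)}$ consist of its first $j$ elements, or of all of them if $|S|<j$. Let $D(x,z)$ be the symmetric difference of $N[x]$ and $N[z]$. We start with a multiple version of a theorem of Bondy~\cite{Bondy}, whose original form is applied to lid-colorings in~\cite{EGMOP,GPP}.

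\begin{lemma}\label{lem:bondy}
For every node $t$, the union of the sets $D(x,z)^{(2r)}$ over $x,z\in X_t$ has at most $2rs$ elements.
\end{lemma}

\begin{proof}
Keep $2r$ partitions of $X_t$, each with a single class at first, and scan the vertices $v$ of $G$ in order. If $N[v]$ splits a class of some partition, refine one such partition by $N[v]$ and mark $v$. At most $2r(s-1)$ vertices are marked. When a vertex $v\in D(x,z)^{(2r)}$ is scanned, fewer than $2r$ partitions separate $x$ from $z$. So $v$ is marked.
\end{proof}

For $t\in T_x$, let $\Out(x,t)$ be the set of neighbors $v$ of $x$ such that $T_v$ avoids the subtree of $T$ rooted at $t$. This set grows as $t$ moves down. If $|\Out(x,t)|<r$, put $t^*=t$. Otherwise let $t^*$ be the highest node on the path from the top of $T_x$ to $t$ such that $|\Out(x,t^*)|\ge r$. In both cases define $O(x,t)=\Out(x,t^*)^{(r)}$.

A node $t$ \emph{requests} the vertices of the sets $D(x,z)^{(2r)}$ and $O(x,t)$, for $x,z\in X_t$. By Lemma~\ref{lem:bondy} it requests at most $3rs$ vertices. Let $T'_v$ be the smallest subtree that contains $T_v$ and all the nodes requesting $v$. For each vertex $x$, create a set $M(x)$ of $r$ new elements, which are not vertices of $G$. They will carry the reserved colors of $x$. Put
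\[
Y_t=\{v\in V(G): t\in T'_v\}\ \cup\ \bigcup_{x\in X_t}M(x).
\]

\begin{lemma}\label{lem:width}
For every node $t$, we have $|Y_t|\le w$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of $Y_t\setminus X_t$ that $t$ does not request. Then $T_v$ lies in a component $C$ of $T-t$, and $v$ is requested by a node $t'$ in another component. Let $V_C$ be the set of vertices $u$ with $T_u\subseteq C$. We claim that $v\in(N(x)\cap V_C)^{(2r)}$ for some $x\in X_t$.

Suppose first that $v\in D(x,z)^{(2r)}$ with $x,z\in X_{t'}$, and say that $v$ is adjacent to $x$. Then $x\in X_t$. As $t$ does not request $v$, we have $z\notin X_t$, so $N[z]$ avoids $V_C$. Hence $N(x)\cap V_C\subseteq D(x,z)$, and the claim follows.

Suppose now that $v\in O(x,t')=\Out(x,t^*)^{(r)}$. Again $x\in X_t$. The path from $t'$ to $T_v$ goes up to $t^*$ and then leaves the subtree rooted at $t^*$. All its nodes from $t'$ to $t^*$ request $v$. So $t$ is outside this subtree, and the subtree is disjoint from $C$. Hence $N(x)\cap V_C\subseteq\Out(x,t^*)$, and the claim follows.

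As $T-t$ has at most three components, there are at most $6rs$ such vertices $v$. Thus $|Y_t|\le s+rs+3rs+6rs\le w$.
\end{proof}

A coloring $c$ of the vertices and of the new elements is \emph{rainbow} if it is injective on each $Y_t$. Such a coloring is proper on $G$, and $c(M(x))$ is disjoint from $c(N[x])$ for every vertex $x$.

For an edge $e=xz$, let $S_e=T_x\cap T_z$ and let $t_e$ be the top of $S_e$. Since every clique lies in a bag, each vertex of $N[x]\cap N[z]$ belongs to some $X_t$ with $t\in S_e$. Suppose that $1\le|D(x,z)|\le2r$. Then every node of $S_e$ requests all of $D(x,z)$. In a rainbow coloring, the color of a vertex of $D(x,z)$ therefore occurs only once in $N[x]\cup N[z]$, and $e$ is separated. We call $e$ \emph{large} if $|D(x,z)|>2r$. Only the large edges remain to be separated.

\begin{lemma}\label{lem:owner}
For each large edge $e$ we can name its ends $x,z$, calling $z$ its \emph{owner}, and choose a set $W_e\subseteq N[x]\setminus N[z]$ of size $r$, so that:
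\begin{itemize}
\item[(i)] $W_e\subseteq Y_t$ for every $t\in S_e$;
\item[(ii)] $\Out(z,t_e)\subseteq Y_{t_e}$;
\item[(iii)] every vertex owns at most $s+r$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
Write $e=uv$, where $t_e$ is the top of $T_v$. Then $\Out(v,t_e)$ is empty. If $|\Out(u,t_e)|\ge r$, take $x=u$, $z=v$ and $W_e=O(u,t_e)$. This set avoids $N[v]$ and equals $O(u,t)$ for every $t\in S_e$. Otherwise name the ends so that $N[x]$ contains at least $r$ vertices of $D(x,z)^{(2r)}$, and let $W_e$ consist of $r$ of them. In both cases (i) holds and $|\Out(z,t_e)|<r$, which gives (ii).

Among the edges owned by a vertex $z$, choose $e$ with $t_e$ as deep as possible. If $z$ owns $x'z$, then the top of $T_{x'}$ is not strictly below $t_e$. So $x'\in X_{t_e}\cup\Out(z,t_e)$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tw}]
By Lemma~\ref{lem:width}, coloring greedily from the root gives a rainbow coloring $\varphi$ with colors in $\{1,\ldots,K\}$. For each node $t$ with parent $t^-$, put $F_t=\varphi(Y_t\cap Y_{t^-})$. Choose independently a uniform random permutation $\sigma_t$ of the colors that fixes $F_t$ pointwise.

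Let $\pi_t$ be the identity at the root, and let $\pi_t=\pi_{t^-}\circ\sigma_t$ elsewhere. Define $c(v)=\pi_t(\varphi(v))$ for $v\in Y_t$. This does not depend on the choice of $t$, and $c$ is rainbow. We show that with positive probability it separates all the large edges.

\medskip\noindent
{\bf The bad events.} Let $e=xz$ be a large edge with owner $z$. Let $Q$ be the set of vertices of $N[z]$ that belong to no $Y_t$ with $t\in S_e$. By Lemma~\ref{lem:owner}(i), no color of $W_e$ appears on $N[z]\setminus Q$. We define an event $E_e$ of one of two kinds.
\begin{enumerate}
\item If $|Q|\le w$, then $E_e$ is the event $c(W_e)\subseteq c(Q)$.
\item If $|Q|>w$, replace $Q$ by a fixed subset of size $w$. Then $E_e$ is the event $c(M(x))\cap c(Q)=\varnothing$.
\end{enumerate}
If $E_e$ does not occur, then $e$ is separated.

For $q\in Q$, let $\tau_q$ be the top of $T'_q$. By Lemma~\ref{lem:owner}(ii), $T_q$ meets the subtree rooted at $t_e$. As $T'_q$ avoids $t_e$, the node $\tau_q$ is strictly below $t_e$. Since $T_q$ meets $T_z$, the path from $t_e$ to $\tau_q$ lies in $T_z$. Also $\tau_q\notin S_e$, so this path has a first node $h_q$ outside $T_x$. No node $h_q$ is a proper ancestor of another one.

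Applying $\pi_{t_e}^{-1}$ to all the colors shows that $E_e$ depends only on permutations $\sigma_t$ with $t\in T_z$. Call the nodes $\tau_q$ and $h_q$, for $q\in Q$, \emph{special} for $e$. There are at most $2w$ of them.

\medskip\noindent
{\bf Claim.} \emph{Given any values of the permutations at the nodes that are not special for $e$, the probability of $E_e$ is at most $p=2\exp(-r/20)$.}

\medskip
We reveal special permutations from the top down. At a node $\tau$, we first reveal one at a time the values $\sigma_\tau(\varphi(q))$ with $\tau_q=\tau$, and then the rest of $\sigma_\tau$. Given the past, each of these values is uniform on a set of at least $K-w=9w$ colors.

Suppose that $E_e$ is of the first kind. The colors of $W_e$ are fixed by the conditioning. Given the past, each $q\in Q$ receives any specified color with probability at most $1/(9w)$. There are at most $w^r$ injections from $W_e$ to $Q$, so $E_e$ has probability at most $9^{-r}\le p$.

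Suppose that $E_e$ is of the second kind. Put $\rho(q)=\pi_{h_q}^{-1}(c(q))$, which depends only on permutations strictly below $h_q$. We postpone the permutations at the nodes $h_q$ and reveal the others as above. Order $Q$ by placing first the vertices with $\tau_q=h_q$, and then the others as they are revealed.

Call $q$ \emph{fresh} if $\rho(q)\notin F_{h_q}$ and $\rho(q)\ne\rho(q')$ for all earlier $q'$ with $h_{q'}=h_q$. If $\tau_q=h_q$, then $\rho(q)=\varphi(q)$ and $q$ is fresh. Any other $q$ fails to be fresh with probability at most $2w/(9w)$, given the past. So the probability that fewer than $w/2$ vertices are fresh is at most
\[
2^w(2/9)^{w/2}=(8/9)^{w/2}\le\exp(-r/20).
\]

Assume that at least $w/2$ vertices are fresh. For each node $h$ among the $h_q$, let $n_h$ be the number of fresh vertices $q$ with $h_q=h$. We have $M(x)\subseteq Y_{h^-}\setminus Y_h$, so $\varphi(M(x))$ avoids $F_h$. Hence $\sigma_h^{-1}(\varphi(M(x)))$ is a uniform random $r$-subset of the complement of $F_h$. For $E_e$ to occur, this subset must avoid the $n_h$ distinct values $\rho(q)$ of these fresh vertices. The permutations $\sigma_h$ are independent, so this happens for all $h$ with probability at most
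\[
\prod_h(1-n_h/K)^r\le\exp\Bigl(-\frac{rw}{2K}\Bigr)=\exp(-r/20).
\]
This proves the claim.

\medskip\noindent
{\bf Avoiding all the bad events.} Let $\Gamma(e)$ be the set of large edges whose owner lies in $X_t$ for some node $t$ that is special for $e$. By Lemma~\ref{lem:owner}(iii), $|\Gamma(e)|\le d$, where $d=2ws(s+r)$. Since $r\le300s$, we have $d\le2^{21}s^4$. Moreover $p\le2s^{-30}$ and $s\ge2$, so $4pd\le1$.

We finish with the usual induction of the lopsided local lemma~\cite{ES}. For a set $J$ of large edges, let $Z_J$ be the event that no $E_{e'}$ with $e'\in J$ occurs. We show by induction on $|J|$ that $\Pr(Z_J)>0$ and that $\Pr(E_e\mid Z_J)\le2p$ for every large edge $e$.

The first assertion follows from the induction hypothesis, as $2p<1$. For the second, put $J'=J\setminus\Gamma(e)$. The event $Z_{J'}$ does not depend on the permutations at the special nodes of $e$, so $\Pr(E_e\mid Z_{J'})\le p$ by the claim. If $J'=J$ we are done. Otherwise the induction hypothesis gives
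\[
\Pr(E_e\mid Z_J)\le\frac{\Pr(E_e\mid Z_{J'})}{\Pr(Z_J\mid Z_{J'})}\le\frac{p}{1-2pd}\le2p .
\]
Hence with positive probability no bad event occurs. The restriction of $c$ to $V(G)$ is then a lid-coloring with at most $K=110rs$ colors.
\end{proof}

Some $k$-trees need $2k+2$ colors~\cite{EGMOP}, so Theorem~\ref{th:tw} is optimal up to a factor $O(\log k)$. We expect that $k$-trees are in fact extremal.

\begin{conjecture}
Every graph $G$ of treewidth at most $k$ satisfies $\lid(G)\le2k+2$.
\end{conjecture}

The conjecture holds for $k=1$, since bipartite graphs are 4-lid-colorable~\cite{EGMOP}. Theorem~\ref{th:outer} proves the case $k=2$ for outerplanar graphs. Our arguments give neither the whole case $k=2$ nor a bound linear in $k$.

\end{document}
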